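\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=25mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\D}{\mathcal{D}_3}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\YD}[2]{{}^{#1}_{#1}\mathcal{YD}^{#2}}
\newcommand{\tr}{\triangleright}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frat}{Frat}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Quasi-quantum groups over solvable groups]{On the classification of Nichols algebras and quasi-quantum groups over solvable groups}
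\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite solvable group with a $3$-cocycle $\Phi$. We classify, in characteristic zero, the objects of the twisted Yetter--Drinfeld category $\YD{G}{\Phi}$ whose support is a conjugacy class generating a non-abelian $G$ and whose Nichols algebra is finite-dimensional. Up to a change of group and a cochain twist, they are the known untwisted examples and exactly one more. The new object lives over $\SL(2,3)$. Its Nichols algebra is quadratic of dimension $36$, and lifts to characteristic zero an algebra previously known only in characteristic $2$. Via bosonization we obtain the corresponding classification of finite quasi-quantum groups.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns pointed coquasi-Hopf algebras whose group of group-like elements is not abelian. The letter $\kk$ denotes an algebraically closed field of characteristic zero.

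The lifting method \cite{AS} and its quasi-version reduce the classification of such algebras to questions on Nichols algebras $\B(V)$ in the twisted Yetter--Drinfeld category $\YD{G}{\Phi}$, where $G$ is a finite group and $\Phi$ is a $3$-cocycle. For abelian $G$, Huang, Liu, Yang and Ye \cite{HLYY} determined the finite-dimensional ones, and Yang \cite{Y} determined those of finite Gelfand--Kirillov dimension. In both cases the cocycle produces nothing new: these Nichols algebras are of diagonal type, and $\Phi$ can be removed by changing the group.

For non-abelian $G$, Li \cite{L1} recently classified the finite-dimensional Nichols algebras of sums of two simple objects, extending the untwisted theorem of Heckenberger and Vendramin \cite{HV}. That work rests on reflections, which are not available for a single simple object. We say that $V$ has \emph{indecomposable support} if $\supp V$ is one conjugacy class, has more than one element, and generates $G$. For trivial $\Phi$ and solvable $G$, Andruskiewitsch, Heckenberger and Vendramin \cite{AHV} classified the finite-dimensional Nichols algebras with indecomposable support, developing a method of Heckenberger, Meir and Vendramin \cite{HMV}. For nontrivial $\Phi$ we know of no earlier classification, and of no earlier example from which $\Phi$ cannot be removed.

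Our first theorem gives such an example. Recall that $H^3(\SL(2,3),\kk^\times)\cong\Z_{24}$.

\begin{theorem}[Theorem \ref{t:36}]\label{t:A}
Let $G=\SL(2,3)$, let $\Phi$ represent the class of order two, and let $x\in G$ have order six. Let $W\in\YD{G}{\Phi}$ be the four-dimensional simple object supported on the class of $x$ such that $x$ acts on $W_x$ by $-1$. Then $\B(W)$ is quadratic, with Hilbert series $(1+t)^2(1+t+t^2)^2$ and dimension $36$. The object $W$ is not equivalent to an untwisted Yetter--Drinfeld module.
\end{theorem}

Equivalence allows a central change of group and a twist by a $2$-cochain; see Subsection \ref{s:env}. The main theorem says that $W$ is the only new object over solvable groups. Below, $\D$ is the rack of transpositions in $S_3$, $\T$ is a class of $3$-cycles in $A_4$, and $\Oc_2^4$, $\Oc_4^4$ are the transpositions and the $4$-cycles in $S_4$. The affine rack $\Aff(p,d)$ is $\F_p$ with $x\tr y=(1-d)x+dy$.

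\begin{theorem}[Theorem \ref{t:main}]\label{t:B}
Let $G$ be a finite solvable group, $\Phi$ a $3$-cocycle, and $V\in\YD{G}{\Phi}$ an object with indecomposable support. Then $\B(V)$ is finite-dimensional if and only if $V$ is equivalent to $W$ or to one of the untwisted examples of \cite{AHV}. In particular $\dim V=|\supp V|$, and the possibilities are as follows.
\[
\begin{array}{l|l|l}
\supp V&\dim\B(V)&\\ \hline
\D&12&\text{untwisted}\\
\Aff(5,2),\ \Aff(5,3)&1280&\text{untwisted}\\
\Aff(7,3),\ \Aff(7,5)&326592&\text{untwisted}\\
\Oc_2^4,\ \Oc_4^4&576&\text{untwisted}\\
\T&72,\ 5184&\text{untwisted}\\
\T&36&\text{the object }W
\end{array}
\]
\end{theorem}

This also restricts Nichols algebras over every finite group and every $3$-cocycle (Corollary \ref{c:rack}), and it classifies the associated quasi-quantum groups (Corollary \ref{c:coquasi}). We do not classify indecomposable supports generating non-solvable groups, and we do not treat positive Gelfand--Kirillov dimension.

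As in \cite{HMV,AHV}, the proof uses reduction modulo a prime $p$. The cocycle causes two new difficulties. First, reduction removes only the $p$-primary part of $\Phi$. We show that the other part must vanish, by a direct study of twisted root systems of rank two in characteristic $p$, where neither \cite{HV} nor \cite{L1} applies. Second, objects with different $p$-primary parts can have the same reduction, and we must decide which of them have finite-dimensional Nichols algebras. Two twisted candidates pass all the tests that we apply modulo $p$. One is $W$. The other is excluded by a trace identity.

Section 2 collects definitions and the results that we quote. Section 3 detects $3$-cocycles on small racks through braid group actions. Section 4 treats pairs with a central summand, and Section 5 applies this to reduction modulo $p$. Section 6 settles the two candidates and proves Theorem \ref{t:A}. Theorem \ref{t:B} is proved in Section 7.

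\section{Preliminaries}

In Sections 2--4 the base field $\F$ is algebraically closed of any characteristic, unless we say otherwise. Objects are finite-dimensional and cocycles are normalized.

\subsection{Twisted Yetter--Drinfeld modules}
An object of $\YD{G}{\Phi}$ is a $G$-graded space $V$ with maps $a\tr{}\colon V_g\to V_{aga^{-1}}$ such that $1\tr v=v$ and, for $v\in V_g$,
\begin{equation}\label{e:act}
a\tr(b\tr v)=\Phi_g(a,b)\,(ab)\tr v,\qquad
\Phi_g(a,b)=\frac{\Phi(a,b,g)\,\Phi(abg(ab)^{-1},a,b)}{\Phi(a,bgb^{-1},b)}.
\end{equation}
On $V_g\otimes V'_h$, the element $a$ acts diagonally, multiplied by
\[
\Phi(a,g,h)\,\Phi(aga^{-1},aha^{-1},a)/\Phi(aga^{-1},a,h).
\]
The braiding is $c(v\otimes v')=(g\tr v')\otimes v$. We suppress associativity constraints and write $c^2$ for the double braiding.

The formula $\theta(v)=g\tr v$ for $v\in V_g$ defines a natural automorphism, the \emph{twist}, with $\theta_{V\otimes V'}=c^2(\theta_V\otimes\theta_{V'})$. It is a scalar on simple objects. If $g$ has order $m$, then \eqref{e:act} gives
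\begin{equation}\label{e:iota}
\theta^m=\iota(\Phi,g):=\prod_{l=1}^{m-1}\Phi(g,g^l,g)\quad\text{on }V_g .
\end{equation}
This number is an $m$-th root of unity, and it is $1$ exactly when $\Phi$ is a coboundary on $\langle g\rangle$.

Simple objects supported on the class of $x$ correspond to irreducible $\Phi_x$-projective representations of $C_G(x)$. Since $x$ acts as $\theta$, these are one-dimensional when $C_G(x)/\langle x\rangle$ is cyclic.

The generator $\sigma_i$ of the braid group acts on $V^{\otimes n}$ by $c$ in positions $i,i+1$. On tuples of degrees it acts by the Hurwitz move $(x,y)\mapsto(xyx^{-1},x)$. The \emph{length} of a pair $(x,y)$ is the size of its Hurwitz orbit. It is at least $3$ exactly when $xy\neq yx$. We write $\Delta^2=(\sigma_1\sigma_2)^3$ for the full twist on three strands.

\subsection{Enveloping groups}\label{s:env}
Let $X$ be a conjugacy class generating $G$, and let $x\in X$. The enveloping group of the rack $X$ is $D\rtimes\langle x\rangle$, where $x$ has infinite order and the derived subgroup $D$ is finite \cite[Section 2]{AHV}. For sufficiently divisible $n$, the element $x^n$ is central, and the quotient $G_n=D\rtimes\Z_n$ maps onto $G$ with central kernel.

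The set $X$ is also a conjugacy class of $G_n$. An object supported on $X$ pulls back to $G_n$, along with $\Phi$, and this does not change the braid group actions. Two objects with support $X$ are \emph{equivalent} if their pull-backs to some $G_n$ are isomorphic after twisting by a $2$-cochain. Equivalent objects have Nichols algebras with the same Hilbert series.

We call $V$ \emph{ordinary} if it is equivalent to an object with $\Phi=1$. This means that $\Phi$ has class zero in
\[
\HH(X)=\varinjlim_n H^3(G_n,\F^\times).
\]
The profinite group $\widehat\Z$ has cohomological dimension one, so the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{e:HS}
0\to H^2(D,\F^\times)_x\to\HH(X)\to H^3(D,\F^\times)^x\to0 .
\end{equation}
The same holds for any finite group $D$ with an automorphism $x$. Third homology groups of enveloping groups play a related role in Nosaka's work on rack spaces \cite{N}, which guided our search for examples.

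We use the following standard data; the last two rows are for $\F=\kk$.
\[
\begin{array}{c|ccccc}
X&\D&\Aff(p,d)&\T&\Oc_2^4&\Oc_4^4\\ \hline
D&\Z_3&\Z_p&Q_8&A_4&\SL(2,3)\\
H^2(D,\kk^\times)&0&0&0&\Z_2&0\\
H^3(D,\kk^\times)&\Z_3&\Z_p&\Z_8&\Z_6&\Z_{24}
\end{array}
\]
For $\Aff(p,d)$, the element $x$ acts on $H^3$ by $d^{\pm2}$. Hence $\HH(X)=0$ for the four racks of size $5$ and $7$ in Theorem \ref{t:B}.

Restriction from $H^3(Q_8,\kk^\times)$ to a subgroup of order four is onto. We fix a $\{\pm1\}$-valued cocycle $\Phi_0$ representing the class of order two in $H^3(A_4,\kk^\times)$. It is nontrivial on every subgroup of order two.

\subsection{The untwisted classifications}
Write $Z^*(G)$ for the hypercenter and $O_p(G)$ for the largest normal $p$-subgroup. The conditions $O_p(G)\not\subseteq Z^*(G)$ and $O_p(G/Z^*(G))\ne1$ are equivalent \cite[Lemma 2.6]{AHV}.

\begin{theorem}[{\cite[Theorems 1.2 and 5.1]{AHV}}]\label{t:AHV}
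Let $\Phi=1$, and let $V$ have indecomposable support $X$ and finite-dimensional Nichols algebra.
\begin{enumerate}
\item If $\chr\F=0$ and $G$ is solvable, then $V$ is one of the untwisted examples in Theorem \ref{t:B}.
\item Let $\chr\F=p$ and $O_p(G/Z^*(G))\neq1$. Then $\dim V=|X|$, and one of the following holds:
\begin{itemize}
\item $|X|=p$, $X$ is $\D$, $\Aff(5,2)$, $\Aff(5,3)$, $\Aff(7,3)$ or $\Aff(7,5)$, and $\theta_V=-1$;
\item $p=2$, $X=\T$ and $\theta_V^3=1$;
\item $p=2$, $X$ is $\Oc_2^4$ or $\Oc_4^4$, and $\theta_V=1$.
\end{itemize}
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.1]{HV}}]\label{t:HV}
Let $\Phi=1$, and let $A,B$ be simple objects whose supports generate a non-abelian group $G$. If $c^2\ne\id$ on $A\otimes B$ and $\dim\B(A\oplus B)<\infty$, then up to order $(\dim A,\dim B)$ is $(1,3)$, $(1,4)$, $(2,2)$, $(2,3)$ or $(2,4)$.
\end{theorem}

\subsection{Reflections}
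A \emph{finite pair} is a pair $(A,B)$ of simple objects with $c^2\neq\id$ on $A\otimes B$ and $\dim\B(A\oplus B)<\infty$. Put $L_m=(\ad A)^m(B)$. We realize $L_m$ inside $A^{\otimes m}\otimes B$ by $L_0=B$ and $L_m=\varphi_m(A\otimes L_{m-1})$, where
\begin{equation}\label{e:phi}
\varphi_1=1-c^2,\qquad
\varphi_m=1-c^2_{A,\,A^{\otimes(m-1)}\otimes B}+(\id\otimes\varphi_{m-1})\sigma_1 .
\end{equation}
This description uses only the braided structure; see \cite[Theorem 13.3.1]{HSb} and \cite[Section 2]{L1}.

We also need the reflection theorem. For modules over Hopf algebras it is treated in \cite{HSb}. Li \cite{L2}, building on \cite{BLS}, proved it in any abelian rigid braided category, so it is available in every characteristic.

\begin{theorem}\label{t:refl}
Let $(A,B)$ be a finite pair and let $a$ be maximal with $L_a\ne0$. Then $(A^*,L_a)$ is a finite pair. With $\deg A^*=-\deg A$, there are isomorphisms of $\Z^2$-graded objects
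\[
\B(A\oplus B)\cong K\otimes\B(A),\qquad \B(A^*\oplus L_a)\cong K\otimes\B(A^*),
\]
where $K$ is the subalgebra generated by the $L_m$.
\end{theorem}

Fix a finite pair. The pairs obtained from it by reflections and interchanges are \emph{admissible}, and their members are \emph{roots}. The degrees of an admissible pair form a basis of $\Z^2$, and every root has a finite-dimensional Nichols algebra. The next fact is well known in the untwisted case \cite{HS}.

\begin{proposition}\label{p:roots}
If $(A,B)$ is admissible, then every nonzero $L_m$ is a root. In particular it is simple.
\end{proposition}
\begin{proof}
Let $\alpha_1,\alpha_2$ be the degrees of $A,B$. We work over the Grothendieck ring, which is commutative. A series with constant term $1$ supported in a pointed cone is, uniquely, a product of such series each supported on one ray. For $[\B(A\oplus B)]$, the factor on the ray of $\alpha_1$ is $[\B(A)]$, and the factor on the ray of $m\alpha_1+\alpha_2$ begins with $1+[L_m]$. By Theorem \ref{t:refl}, reflection at $A$ replaces the factor $[\B(A)]$ by $[\B(A^*)]$ and keeps all others.

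Put $V_1=A$ and $V_2=L_a$, reflect the new pair at $V_2$, and continue. We obtain admissible pairs $(V_{i+1},V_i^*)$, and the degrees $\beta_i$ of the $V_i$ turn from $\alpha_1$ towards $\alpha_2$. Until $\alpha_2$ is reached, the factor $[\B(B)]$ is still present, so $\beta_{i+1}$ does not pass $\alpha_2$. The factor on the ray of $\beta_{i+1}$ is $[\B(V_{i+1})]$, and those strictly between $\beta_i$ and $\beta_{i+1}$ are $1$.

A reflection only translates the convex hull of the set of degrees, and this polygon has a side parallel to each $\beta_i$. So $\alpha_2$ is reached after finitely many steps. Hence $[L_m]$ is zero or equals some $[V_i]$.
\end{proof}

\section{Thin objects}

An object $V$ with indecomposable support $X$ is \emph{thin} if $\dim V_x=1$ for $x\in X$. We then write $q=\theta_V$, which is also the scalar $c$ on $V_x\otimes V_x$.

For $X=\D,\T,\Oc_2^4,\Oc_4^4$, pairs have length at most $3$, and $G$ is transitive on the pairs of each length. Let $\mu_m$ be the scalar $c^m$ on the span of an orbit of length $m$, so that $\mu_1=q$. The kernel of $1+c$ on this span is a line if $\mu_m=(-1)^m$, and is zero otherwise.

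For a character $\chi$ of $C_G(x)$, let $M(\chi)$ be the thin object with $\Phi=1$ induced from $\chi$. If $V,V'$ are thin with support $X$ and cocycles $\Phi,\Phi'$, then $(V\odot V')_x=V_x\otimes V'_x$ defines a thin object for $\Phi\Phi'$. Two thin objects for the same cocycle differ by a factor $M(\chi)$. The scalars by which braids act on lines, such as $q$ and $\mu_m$, are multiplicative under $\odot$ and invariant under equivalence.

\subsection{The rack $\D$}

\begin{lemma}\label{l:D3}
A thin object $V$ with support $\D$ and $\mu_3^2=q^6$ is ordinary.
\end{lemma}
\begin{proof}
By \eqref{e:HS}, the class of $V$ is inflated from a $3$-primary class $\Phi'$ on $S_3$. Take a thin $V'$ for $(S_3,\Phi')$. Then $V$ is equivalent to some $V'\odot M(\chi)$. Since $C_{G_n}(x)=\langle x\rangle$, the object $M(\chi)$ has $\mu_3=q^3$. So $V'$ also satisfies $\mu_3^2=q^6$.

By \eqref{e:iota}, $V'$ has $q^2=1$. On an orbit of length three in $V'\otimes V'$ we therefore have $\theta^3=c^6=\mu_3^2=1$. The degree there is a $3$-cycle, so $\Phi'$ is trivial by \eqref{e:iota}.
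\end{proof}

\subsection{The rack $\T$}
The enveloping group of $\T$ is $Q_8\rtimes\langle x\rangle$. It maps onto $\SL(2,3)$, with $x$ going to an element of order three. Let $\epsilon$ be the central involution of $Q_8$. Then $x^3$ is central and the centralizer of $x$ is $\langle x,\epsilon\rangle$.

The Hurwitz orbits in $\T^3$ are as follows \cite{HLV}.
\begin{itemize}
\item Four orbits have size $1$.
\item Six orbits have size $8$. They are represented by triples $(x,x,y)$ with $x\ne y$, and $(x^2y)^2=\epsilon x^6$.
\item One orbit has size $12$. In its triples consecutive entries differ, and the product is $\epsilon x^3$.
\end{itemize}
For thin $V$, the element $\Delta^2$ acts on the span of the last orbit by a scalar, which we write as $q^6\delta$. Put $\nu=\mu_3/q^3$.

The braid $\sigma_1\sigma_2^3$ is conjugate to $(\sigma_1\sigma_2)^2$, so $\Delta^4=(\sigma_1\sigma_2^3)^3$. On $V_x\otimes V_x\otimes V_y$ this acts by $(q\mu_3)^3$. On the orbit of size $12$ it acts by $\mu_3^4$. Since $\theta=q^3\Delta^2$ on $V^{\otimes3}$, we obtain
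\begin{equation}\label{e:T}
\theta^2=q^{18}\nu^3\ \text{ on }V_x\otimes V_x\otimes V_y,\qquad \delta^2=\nu^4 .
\end{equation}

\begin{lemma}\label{l:T}
\begin{enumerate}
\item The object $M(\chi)$ has $q=\chi(x)$ and $\nu=\delta=\chi(\epsilon)$.
\item Over $\kk$, let $V_0\in\YD{A_4}{\Phi_0}$ be the thin object with support $\T$ and $q=1$. Then $\nu=-1$ and $\delta=1$. In particular $\Phi_0$ gives the element of order two in $\HH(\T)\cong\Z_8$.
\item Over $\kk$, a thin object with support $\T$ and $\nu^2=1$ is equivalent to some $M(\chi)$ or some $V_0\odot M(\chi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On the orbit of size $12$, the twist is the action of $\epsilon x^3$, namely $\chi(\epsilon)q^9$. So $\delta=\chi(\epsilon)$. On $V_x\otimes V_x\otimes V_y$, the operator $\theta^2$ is the action of $\epsilon x^6$, namely $\chi(\epsilon)q^{18}$. Now \eqref{e:T} gives $\nu^3=\chi(\epsilon)$ and $\nu^4=1$.

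(2) The object $V_0$ exists because $\Phi_0$ is trivial in cohomology on the centralizer $\langle x\rangle\cong\Z_3$. The orbit of size $12$ has degree $1\in A_4$, so $\delta=1$. The element $x^2y$ is an involution, so $\theta^2=-1$ in this degree by \eqref{e:iota}. Thus $\nu^3=-1$ and $\nu^4=1$. By (1), $V_0$ is not ordinary.

(3) The class of the object is inflated from a $2$-primary class $\Phi'$ on $\SL(2,3)$. Elements of order three have cyclic centralizers, so there is a thin $V'$ for $\Phi'$ supported on them. It has $q^3=1$ by \eqref{e:iota}, and $\nu^2=1$ by (1) and the hypothesis. By \eqref{e:T}, $\theta^4=1$ in degree $x^2y$, an element of order four. So $\Phi'$ is trivial on a subgroup of order four, and its class has order at most two. Now apply (2).
\end{proof}

\subsection{The racks $\Oc_2^4$ and $\Oc_4^4$}

\begin{lemma}\label{l:S4}
Let $V$ be a thin object over $\kk$ with support $\Oc_2^4$ or $\Oc_4^4$. If its class in $\HH(X)$ is $2$-primary and $\mu_2=q^2$, then $V$ is ordinary.
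\end{lemma}
\begin{proof}
Take $G=G_n$. Let $x'\neq x$ be the element of $X$ commuting with $x$, and put $e=xx'^{-1}\in D$. Over $\langle x,x'\rangle$, the invertible object $E=V_x\otimes V_{x'}^*$ has degree $e$ and twist $q^2/\mu_2=1$. By \eqref{e:iota}, $\Phi$ is trivial on $\langle e\rangle$.

Let $X=\Oc_4^4$. Then $e$ has order four and $\epsilon=e^2$ is central. By \eqref{e:HS}, $\HH(X)$ embeds in $H^3(\SL(2,3),\kk^\times)$. Suppose that the class of $\Phi$ is nonzero. Then it has order two, so by Lemma \ref{l:T}(2) it restricts to the inflation of $\Phi_0$. By \eqref{e:HS} for $A_4$, the class $\Phi_0$ extends to $G_n/\langle\epsilon\rangle$ for suitable $n$. So we may assume that $\Phi$ is inflated from this quotient.

The action of $\epsilon$ then commutes with that of $G$ and is diagonal on tensor products. It is a scalar on $V$, hence trivial on $E$. By \eqref{e:act},
\[
\theta_E^2=\Phi(e,e,e)=\iota(\Phi_0,\bar e)=-1,
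\]
where $\bar e\in A_4$ is the image of $e$. This is a contradiction.

Let $X=\Oc_2^4$. Then $e$ is an involution of $D=A_4$, so $\Phi$ is trivial on $D$. By \eqref{e:HS}, its class lies in a group of order two. We exhibit the nonzero element of that group.

Take a double cover of $S_4$ in which lifts of disjoint transpositions anticommute. Let $s$ be a section and write $s(a)s(b)=\alpha(a,b)s(ab)$. Let $|a|\in\{0,1\}$ be the parity of $a$, and pull back
\[
\Phi_1(a,b,g)=\alpha(a,b)^{|g|}
\]
to $G_n$. This cocycle is trivial on $D$. Define $\kappa(a,h)=\alpha(a,h)\alpha(aha^{-1},a)$, so that $s(a)s(h)s(a)^{-1}=\kappa(a,h)s(aha^{-1})$. Then
\[
(\Phi_1)_g(a,b)=\alpha(a,b)^{|g|}\,\kappa(a,bgb^{-1})^{|b|}.
\]

Consider any thin object for $\Phi_1$; one exists because $C_G(x)/\langle x\rangle$ is cyclic. Let $x'$ act on its $x$-component by $r$. Choose an involution $t\in D$ with $xt=tx'$. By \eqref{e:act}, $x$ acts on the $x'$-component by
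\[
r\,\frac{(\Phi_1)_x(x,t)}{(\Phi_1)_x(t,x')}=r\,\kappa(t,x')\kappa(t,x)=r,
\]
because $s(t)^2$ is central. So $\mu_2=r^2$. Moreover $x^2=x'^2$ in $G_n$, and $\alpha(x,x)=\alpha(x',x')$. Hence
\[
r^2/q^2=(\Phi_1)_x(x',x')/(\Phi_1)_x(x,x)=\kappa(x',x)=-1 .
\]
The same computation with $\alpha=1$ gives $\mu_2=q^2$ for ordinary objects. So $\Phi_1$ represents the nonzero element, and it is not the class of $V$.
\end{proof}

\section{Pairs with a central summand}

The next two lemmas use only that $\theta$ is a scalar on $L_1$ and $L_2$, and that these objects are supported on single classes. The first is a twisted form of a result of \cite{HS}. Part (2) of the second is a support argument of the kind used in \cite{HV2}.

\begin{lemma}\label{l:one}
Let $(A,B)$ be a finite pair. Then $(c^2-\lambda)(c^2-1)=0$ on $A\otimes B$, where $\lambda=\theta_{L_1}/\theta_A\theta_B$. For $a\in\supp A$ and $b\in\supp B$, the element $(ab)^2$ commutes with $a$ and $b$. If $ab\ne ba$, then $ab\in\supp L_1$.
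\end{lemma}
\begin{proof}
The object $L_1$ is the image of $1-c^2$, and it is simple by Proposition \ref{p:roots}. This gives the equation. The map $c^2$ permutes the spaces $A_a\otimes B_b$ by conjugating both degrees by $ab$. By the equation, its cycles have length at most two. If it moves $A_a\otimes B_b$, then $1-c^2$ is nonzero there.
\end{proof}

Suppose now that $\supp B=\{z\}$ is central. On $A\otimes A\otimes B$ put $\sigma=c\otimes\id$, $M=\id\otimes c^2$ and $\rho=M\sigma$. By \eqref{e:phi}, $L_2$ is the image of $(1+\sigma)(1-\rho)(1-M)$. The full twist on three strands is $\rho^2$, which commutes with $\sigma$ and $M$. Since $L_2$ is simple or zero, there is $\lambda\neq0$ with
\begin{equation}\label{e:two}
(\rho^2-\lambda)(1+\sigma)(1-\rho)(1-M)=0 .
\end{equation}

\begin{lemma}\label{l:two}
Let $(A,B)$ be a finite pair with $\supp B=\{z\}$. Let $x,y\in\supp A$ be non-commuting, and let $m$ be the length of $(x,y)$.
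\begin{enumerate}
\item We have $xyz\in\supp L_2$ and $m\le4$.
\item If $w\in\supp A$ does not commute with $xy$ and does not occur in the Hurwitz orbit of $(x,y)$, then $wxyz\in\supp L_3$.
\item If $A$ is thin and $m=3$, then $c^3=-1$ on the span of this orbit.
\item If $A$ is thin and $x^2$ is not conjugate to $xy$, then $(1+q)(1-qc^2)(1-c^2)=0$ on $A_x\otimes B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Number the pairs of the orbit by $\Z_m$, starting with $(x,y)$ in position $0$. The map $M$ preserves positions, while $\sigma$ and $\rho$ raise them by one. Since $c^2\neq\id$ and $\supp A$ is one class, there is $0\ne v\in(1-M)(A_x\otimes A_y\otimes B)$.

(1) As $m\ge3$, the vector $\xi=(1+\sigma)(1-\rho)v\in L_2$ has component $v$ in position $0$. If $m\geq5$, then $(\rho^2-\lambda)\xi$ has component $-\lambda v$ there, against \eqref{e:two}.

(2) Let $0\ne u\in A_w$ and expand $\varphi_3(u\otimes\xi)$ by \eqref{e:phi}. In the second term, the first tensor factor has degree $(wxy)w(wxy)^{-1}\neq w$. In the third term it has degrees $wx_iw^{-1}\neq w$, with $x_i$ occurring in the orbit. So the term $u\otimes\xi$ is not cancelled.

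(3) Otherwise $1+\sigma$ is invertible on the span of the orbit, and \eqref{e:two} gives $(\rho^2-\lambda)(1-\rho)v=0$. But this vector has component $\lambda\rho v$ in position $1$.

(4) By (1), $x^2z\notin\supp L_2$. On $A_x\otimes A_x\otimes B$ we have $\sigma=q$.
\end{proof}

We regard a representation of a group as an object concentrated in degree $1$.

\begin{theorem}\label{t:pair}
Let $Q$ be a finite solvable group with a $3$-cocycle $\Psi$. Let $U\in\YD{Q}{\Psi}$ be simple with indecomposable support $Y$, and let $P$ be a nontrivial irreducible representation of $Q$. If $\dim\B(U\oplus P)<\infty$, then one of the following holds:
\begin{enumerate}
\item $Y\cong\D$ and $U$ is ordinary;
\item $Y\cong\T$, and $\dim P=1$ or $\chr\F=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
On $U_x\otimes P$, the map $c^2$ is the action of $x$ on $P$. So $(U,P)$ is a finite pair. For a root $A$, let $j(A)\in\Z$ be its degree in $U$.

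Fix $x\in Y$. Choose a chief factor $[Q,Q]/N$ of $Q$. It is the additive group of a finite field $E$, say of characteristic $r$, on which $x$ acts as multiplication by some $d\ne1$ generating $E$. Let $n$ be the order of $d$. Then $Q$ maps onto the affine group $\bar Q=E\rtimes\langle d\rangle$, and $\supp A$ maps into the coset $Ed^{j(A)}$.

Call $A$ \emph{rotational} if $n\nmid j(A)$. Its support then maps onto the whole coset. Call $A$ \emph{null} if its support maps to $1$.

\medskip\noindent{\bf Step 1.} \emph{In every admissible pair exactly one member is rotational. If $n\neq2$, the other member is null.}

Let $(A,B)$ be admissible. The integers $j(A),j(B)$ are coprime, so at least one member is rotational.

Suppose that $A$ is neither rotational nor null. Then $j(B)$ is prime to $n$. By Lemma \ref{l:one}, an element with linear part $d^{2j(B)}$ commutes with a nonzero translation. Hence $n=2$.

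Suppose that both members are rotational. Choose $a,b$ in their supports such that $\bar a,\bar b$ have different fixed points in $E$. By Lemma \ref{l:one}, $(\bar a\bar b)^2$ fixes both points, so it is $1$, and $ab\in\supp L_1$. Put $s=j(A)+j(B)$.

If $d^s=1$, then $\bar a\bar b$ is a translation of order two. So $r=2$ and $n$ is odd. But the root $L_1$ is neither rotational nor null, which forces $n=2$, a contradiction.

Hence $s\equiv n/2\pmod n$, and $n\ne2$. This conclusion holds for any admissible pair of rotational roots. So a partner of $L_1$ in an admissible pair cannot be rotational. Then $j(L_1)=s$ is prime to $n$, which again forces $n=2$. This proves Step 1.

\medskip\noindent{\bf Step 2.} \emph{The group $\bar Q$ is $S_3$ or $A_4$.}

From now on $L_m=(\ad U)^m(P)$. By Step 1, $j(A)$ is prime to $n$ for every rotational root $A$. By Lemma \ref{l:two}(1), $L_2$ is a root, and $j(L_2)=2$. So $n=2$ or $n$ is odd.

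A pair of distinct elements of $Ed$ has length $r$ if $n=2$. Otherwise its length is the order of $-d$. For odd $n$ this is $2n$ if $r$ is odd, and $n$ if $r=2$. The length divides that of any lift to $Y$, which is at most four. Hence $(n,E)$ is $(2,\F_3)$ or $(3,\F_4)$. Moreover, any two elements of $Y$ with distinct images form a pair of length three.

\medskip\noindent{\bf Step 3.} \emph{If $\bar Q=A_4$, then $Y\cong\T$.}

Suppose that $w\ne x$ in $Y$ have the same image, and take $y\in Y$ with $\bar y\neq\bar x$. The three elements occurring in the orbit of $(x,y)$ have distinct images, so $w$ is not among them. Also $\bar w$ does not commute with $\bar x\bar y$. By Lemma \ref{l:two}(2), $wxy\in\supp L_3$. Its image $\bar x^{-1}\bar y$ is a nonzero translation, against Step 1.

\medskip\noindent{\bf Step 4.} \emph{If $\bar Q=S_3$, then $Y\cong\D$.}

By Lemma \ref{l:two}(1), the products of non-commuting pairs in $Y$ are all conjugate, so they all map to $3$-cycles. Hence elements of $Y$ with the same image commute.

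Suppose that $N\ne1$, and let $\Lambda=N/N'$ be a chief factor of $Q$. Since $x$ commutes with its $N$-conjugates, $(x-1)^2=0$ on $\Lambda$. The element $x^2$ is central in $Q/N$ and unipotent on $\Lambda$, so it acts trivially by Schur's lemma. Thus $\Lambda$ is an irreducible $S_3$-module on which transpositions are unipotent. It is therefore trivial or the natural module $\F_2^2$.

If $\Lambda$ is trivial, then $[Q,Q]/N'$ is abelian. The map $x-1$ is surjective on it, because $Q$ is generated by the class of $x$. So $x-1$ is injective, which is absurd.

Hence $[Q,Q]/N'\cong A_4$, and $Q$ maps onto $\operatorname{Aut}(A_4)=S_4$. The support of $L_2$ maps onto the $3$-cycles. By Step 1, the support of a partner of $L_2$ maps onto a class of odd permutations. In either odd class there is an element $b$, and there is a $3$-cycle $a$, such that $ab$ is a $4$-cycle. Then $(ab)^2$ does not commute with $a$, against Lemma \ref{l:one}. So $N=1$, and $|Y|=3$.

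\medskip\noindent{\bf Step 5.} \emph{If $Y\cong\D$, then $U$ is ordinary.}

We may assume $\chr\F\ne3$, since otherwise $\HH(\D)=0$. Here $C_Q(x)=\langle x\rangle$, so $U$ is thin, and $\mu_3=-1$ by Lemma \ref{l:two}(3). By Lemma \ref{l:D3}, it suffices to show $q^3=-1$.

Assume $q\ne-1$. By Lemma \ref{l:two}(4), $x$ acts on $(1-x)P$ by $q^{-1}$. If $\dim P=2$, then $x$ has trace zero and is not a scalar. So $(1-x)P\neq P$, the eigenvalues of $x$ are $1$ and $-1$, and $q=-1$, contrary to assumption.

So $\dim P=1$, and $M=q^{-1}\neq1$. On an orbit of length three, \eqref{e:two} becomes
\[
(q^{-2}\sigma^2-\lambda)(1+\sigma)(1-q^{-1}\sigma)=0 .
\]
The eigenvalues of $\sigma$ are the three cube roots of $-1$, and their squares are distinct. So one of them is $q$.

\medskip\noindent{\bf Step 6.} \emph{If $Y\cong\T$ and $\chr\F\neq2$, then $\dim P=1$.}

The group $C_Q(x)/\langle x\rangle$ is cyclic. So the simple objects $U$ and $L_1=\bigoplus_{y\in Y}U_y\otimes(1-y)P$ are thin, and $(1-x)P$ is a line. Two elements of $Y$ generate $Q$, whence $\dim P\leq2$.

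Suppose that $\dim P=2$. If $\epsilon$ acted trivially, then $[Q,Q]$ would act by characters permuted by $x$, and $\dim P$ would be $1$ or $3$. So $\epsilon$ acts by $-1$. The central element $x^3$ acts by $1$, since $x$ has a fixed vector. Thus $L_1=U\odot M(\chi)$ with $\chi(\epsilon)=-1$ and $\chi(x)^3=1$. By Lemma \ref{l:T}(1), $\mu_3(L_1)=-\mu_3(U)$.

On the other hand, $U$ and $L_1$ have null partners by Step 1. Null roots have central support, since $Q/Z(Q)=A_4$. By Lemma \ref{l:two}(3), $\mu_3(L_1)=\mu_3(U)=-1$, a contradiction.
\end{proof}

\section{Reduction modulo $p$}

Let $V\in\YD{G}{\Phi}$ be defined over $\kk$. We may assume that the values of $\Phi$ are roots of unity, and then $V$ is defined over $\overline{\mathbb Q}$. Let $O\subset\overline{\mathbb Q}$ be a valuation ring with residue field $\F=\overline{\F}_p$. The $G$-translates of a homogeneous basis span an $O$-lattice $V_O$. Its reduction $\bar V$ is an object of $\YD{G}{\bar\Phi}$ over $\F$. Reduction of roots of unity identifies the class of $\bar\Phi$ with the prime-to-$p$ part of the class of $\Phi$.

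Let $\mathcal P$ be a pre-Nichols algebra of $V$ defined over $\overline{\mathbb Q}$. The image of $T(V_O)$ in $\mathcal P$ is a braided Hopf algebra over $O$, free in each degree. Its reduction $\overline{\mathcal P}$ is a pre-Nichols algebra of $\bar V$ with the same Hilbert series as $\mathcal P$. In particular $\dim\B(\bar V)\le\dim\B(V)$.

We use freely that the Nichols algebra of a subquotient of an object is a subquotient of the Nichols algebra of that object.

\begin{lemma}\label{l:prim}
Assume $\dim\B(V)<\infty$. Let $Z\subset\overline{\B(V)}$ be a subobject consisting of primitive elements of degree at least two. Then $\dim\B(\bar V\oplus B)<\infty$ for every composition factor $B$ of $Z$.
\end{lemma}
\begin{proof}
The graded Hopf algebra associated with the coradical filtration of $\overline{\B(V)}$ contains $\B(\bar V\oplus Z)$.
\end{proof}

The following degeneration is the twisted version of the one in \cite{HMV,AHV}. We write $\Frat N$ for the Frattini subgroup.

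\begin{lemma}\label{l:degen}
Let $N$ be a normal $p$-subgroup of $G$, and let $\bar\Phi$ be inflated from a cocycle $\Psi$ on $Q=G/N$. Assume $\dim\B(\bar V)<\infty$. Then the object
\[
\bar V_N\oplus(\F\otimes N/\Frat N)\in\YD{Q}{\Psi}
\]
has a finite-dimensional Nichols algebra. Here $\bar V_N$ denotes the coinvariants, and the second summand is a representation of $Q$.
\end{lemma}
\begin{proof}
Let $H=\B(\bar V)\#\F G$, and let $I$ be the kernel of the projection $H\to\F Q$. The associator of $H$ factors through this projection. So the powers of $I$ do not depend on bracketing, and they form a coquasi-bialgebra filtration.

The associated graded coquasi-bialgebra has degree zero part $(\F Q,\Psi)$ and is generated in degrees at most one. By \cite{AP} it is $R\#\F Q$, where $R$ is a finite-dimensional pre-Nichols algebra in $\YD{Q}{\Psi}$.

Let $J=\ker(\F G\to\F Q)$ and $H_1=\bar V\#\F G$. Then
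\[
I/I^2=H_1/(JH_1+H_1J)\ \oplus\ J/J^2 .
\]
The two summands are $\bar V_N\#\F Q$ and $(\F\otimes N/\Frat N)\#\F Q$. This identifies $R_1$.
\end{proof}

\begin{theorem}\label{t:primary}
Let $G$ be solvable, and let $V$ have indecomposable support $X$ and finite-dimensional Nichols algebra. Then there is a prime $p$ such that $O_p(G/Z^*(G))\neq1$ and the class of $\Phi$ in $\HH(X)$ is $p$-primary.
\end{theorem}
\begin{proof}
A nilpotent group generated by one class is cyclic, so $G\ne Z^*(G)$. Choose $p$ with $O_p(G)\not\subseteq Z^*(G)$, taking $p=2$ if possible. Put $N=O_p(G)$ and $Q=G/N$, and let $Y$ be the image of $X$. Since $H^i(N,\F^\times)=0$ for $i>0$, we may assume after a twist that $\bar\Phi$ is inflated from a cocycle $\Psi$ on $Q$. We must show that $\Psi$ becomes trivial on some $G_n$.

If $|Y|=1$, then $G_n\to Q$ factors through $\Z_n$, and $\varinjlim H^3(\Z_n,\F^\times)=0$. So assume $|Y|>1$.

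Since $N$ is a $p$-group, $\bar V_N\neq0$. Let $U$ be one of its composition factors; its support is $Y$. The representation $\F\otimes N/\Frat N$ has a nontrivial composition factor. Otherwise $G$ would act on $N$ through a $p$-group, and $N$ would lie in $Z^*(G)$.

By Lemma \ref{l:degen}, Theorem \ref{t:pair} applies to $U$ and each nontrivial composition factor $P$. In case (1) of that theorem, $\Psi$ vanishes in $\HH(Y)$, hence in $\HH(X)$, and we are done.

Suppose that $Y\cong\T$. Then $[Q,Q]$ is a nontrivial $2$-group, and $O_p(Q)=1$, so $p\ne2$. All the $P$ are therefore one-dimensional, and $[Q,Q]$ acts trivially on $N/\Frat N$. By coprime action, its preimage in $G$ is $N\times S$ with $S$ a $2$-group. The subgroup $S$ is normal in $G$. It is not contained in $Z^*(G)$, because $Q/Z(Q)=A_4$ has trivial center. This contradicts the choice of $p$.
\end{proof}

\section{Nichols algebras over the tetrahedron}

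In this section the base field is $\kk$.

\subsection{The new example}
Let $G=\SL(2,3)$, let $\Phi$ be the inflation of $\Phi_0$, and let $x$ have order six. By Lemma \ref{l:T}(2), $\Phi$ represents the class of order two. The centralizer of $x$ is $\langle x\rangle$, and $\epsilon=x^3$. Pull back $V_0$ to the class of $x$, and put
\[
W=V_0\odot M(\chi),\qquad\chi(x)=-1 .
\]
This is the object of Theorem \ref{t:A}. Since $\chi(\epsilon)=-1$, Lemma \ref{l:T} gives
\[
q=-1,\qquad\nu=1,\qquad\mu_3=-1,\qquad\delta=-1 .
\]

\begin{theorem}\label{t:36}
The algebra $\B(W)$ is quadratic, with Hilbert series $(1+t)^2(1+t+t^2)^2$. The object $W$ is not ordinary.
\end{theorem}
\begin{proof}
The last claim follows from $\nu\neq\delta$ and Lemma \ref{l:T}(1).

Each of the eight Hurwitz orbits in $\T^2$ contributes a line to $R=\ker(1+c)$. Let $\mathcal P=T(W)/(R)$, a pre-Nichols algebra. Then $\dim\mathcal P_2=8$, and
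\[
\dim\mathcal P_3=64-32-32+\dim(R\otimes W\cap W\otimes R).
\]
The intersection consists of the vectors on which $\sigma_1=\sigma_2=-1$. Each of the eleven orbits in $\T^3$ contributes at most a line. Such vectors are fixed by $\Delta^2$, so the orbit of size $12$, on which $\Delta^2=-1$, contributes nothing. Thus $\dim\mathcal P_3\le10$.

Reduce modulo $2$. Then $\bar\Phi=1$, and $\bar W$ is the permutation module on $\T$. By \cite[Section 5]{GHV}, $\B(\bar W)$ is defined by relations of degrees two and three, and its Hilbert series is
\[
(1+t)^2(1+t+t^2)^2=1+4t+8t^2+10t^3+8t^4+4t^5+t^6 .
\]
The surjection $\overline{\mathcal P}\to\B(\bar W)$ is therefore bijective in degrees at most three. So all defining relations of $\B(\bar W)$ hold in $\overline{\mathcal P}$, and the surjection is an isomorphism. Finally,
\[
36=\dim\mathcal P\ge\dim\B(W)\ge\dim\B(\bar W)=36 .\qedhere
\]
\end{proof}

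\subsection{A trace identity}
Trace arguments for finite-dimensional Hopf algebras go back to Larson and Radford \cite{LR}. Xiong \cite{X} recently used one to study pre-Nichols algebras. We need the following identity.

Put $\tau_n=\sigma_{n-1}\cdots\sigma_1$ and $S_n=1+\tau_2+\dots+\tau_n$. The quantum symmetrizer satisfies $\operatorname{Sym}_n=S_n(\id\otimes\operatorname{Sym}_{n-1})$. For a thin object $V$, define $\Pi_0=1$ and $\Pi_n=(1-q\tau_n)(\id\otimes\Pi_{n-1})$, where $\tau_1=1$.

\begin{proposition}\label{p:trace}
If $V$ is thin and $\B=\B(V)$ is finite-dimensional, then there are endomorphisms $E_n$ of $V^{\otimes n}$ with
\[
E_n\Pi_n=(\dim\B)\operatorname{Sym}_n .
\]
\end{proposition}
\begin{proof}
We use the canonical spherical structure of $\YD{G}{\Phi}$, whose traces are the usual ones. The partial trace of $c_{V,V}$ is a scalar. It equals $q$, because $\Tr c_{V,V}=q\dim V$.

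Let $m_n\colon V^{\otimes n}\otimes\B\to\B$ be the multiplication. Let $d_n\colon\B\to V^{\otimes n}\otimes\B$ be the component of the iterated coproduct. Define $E_n=\Tr_\B(d_nm_n)$, so that $E_0=\dim\B$.

Since $V$ is primitive, $d_1m_1=\id+(\id\otimes m_1)(c\otimes\id)(\id\otimes d_1)$. By iteration,
\[
d_nm_1=(S_n\otimes\id)(\id\otimes d_{n-1})+(\id^{\otimes n}\otimes m_1)(c_{V,V^{\otimes n}}\otimes\id)(\id\otimes d_n).
\]
Compose with $\id\otimes m_{n-1}$ on the right and take the partial trace over $\B$. The first term gives $S_n(\id\otimes E_{n-1})$.

In the second term, move $m_1$ around the trace and use associativity. The result is the partial trace, over the last copy of $V$, of
\[
c_{V,V^{\otimes n}}(\id\otimes E_n)=(E_n\otimes\id)\,\sigma_n\cdots\sigma_1 .
\]
This partial trace is $qE_n\tau_n$. Hence $E_n(1-q\tau_n)=S_n(\id\otimes E_{n-1})$, and the claim follows by induction.
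\end{proof}

\begin{corollary}\label{c:omega}
Let $V$ be thin with support $\T$. If $q$ has order three, $\mu_3=-1$ and $\delta=1$, then $\dim\B(V)=\infty$.
\end{corollary}
\begin{proof}
On the span of the orbit of size $12$, the operators $s_i=-\sigma_i$ satisfy the braid relation and $s_i^3=(s_1s_2)^3=1$. These relations define $A_4$. The twelve lines are permuted transitively, so this is the regular representation. It contains a vector $\xi\ne0$ with $\sigma_1\xi=\sigma_2\xi=-q\xi$. Then
\[
\Pi_3\xi=(1-q^3)(1+q^2)(1-q)\xi=0,\qquad
\operatorname{Sym}_3\xi=(1-q+q^2)(1-q)\xi\neq0 .
\]
By Proposition \ref{p:trace}, $\B(V)$ cannot be finite-dimensional.
\end{proof}

\section{Classification}

Let $G$ be solvable, and let $V\in\YD{G}{\Phi}$ have indecomposable support $X$ and finite-dimensional Nichols algebra over $\kk$. Take $p$ as in Theorem \ref{t:primary}. Replacing $V$ by an equivalent object, we may assume that $G=G_n$ and $\bar\Phi=1$. This does not change $G/Z^*(G)$.

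Theorem \ref{t:AHV}(2) now applies to $\bar V$. So $V$ is thin, and $X$ is one of the eight racks in Theorem \ref{t:B}. The next lemma says that the basic relations of $\B(\bar V)$ lift to characteristic zero.

\begin{lemma}\label{l:lift}
If $X$ is $\D$, $\T$, $\Oc_2^4$ or $\Oc_4^4$, then $\mu_3=-1$. For the last two racks $\mu_2=1$. Moreover $q=-1$, or $X=\T$ and $q$ has order three.
\end{lemma}
\begin{proof}
In each case $C_G(x)/\langle x\rangle$ is a $p$-group. So $\bar V$ is the permutation module on $X$, multiplied by the character of $G$ sending $x$ to $\bar q$. In particular $\bar\mu_m=\bar q^m$. By Theorem \ref{t:AHV}(2), the assertions hold modulo $p$.

Suppose that one of them fails for $V$. Then one of the following occurs.
\begin{enumerate}
\item[(i)] For some $m\in\{1,2,3\}$ we have $\bar\mu_m=(-1)^m$ but $\mu_m\neq(-1)^m$. The span of the orbits of length $m$ then injects into $\B(V)$. Let $Z$ be the kernel of $1+c$ on its reduction.
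\item[(ii)] We have $X=\T$, $\bar q$ has order three, and $q^3\neq1$. The cubes of homogeneous generators are then nonzero in $\B(V)$. Let $Z$ be the span of their reductions.
\end{enumerate}
In both cases $Z$ is a subobject of primitive elements of $\overline{\B(V)}$, with one line for each relevant Hurwitz orbit. By Lemma \ref{l:prim}, $\dim\B(\bar V\oplus B)<\infty$ for every composition factor $B$ of $Z$.

\smallskip
Let $X=\Oc_2^4$ or $\Oc_4^4$, so $p=2$. Since $\dim\bar V=6$, Theorem \ref{t:HV} gives $c^2=\id$ on $\bar V\otimes B$ for all $B$. So $B$ has central support, and all elements of $X$ act on $B$ by the same scalar. Thus $D$ acts trivially on every $B$, and its elements of order three act trivially on $Z$. But they permute the lines of $Z$ nontrivially, a contradiction.

\smallskip
Let $X=\T$, so $p=2$. In case (i), $Z$ is supported on a class of four elements that do not all commute with $X$. So $\dim B=4$ and $c^2\ne\id$, against Theorem \ref{t:HV}.

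In case (ii), $Z$ is the permutation module on $X$, placed in the central degree $x^3$, and $x^3$ acts trivially on $\bar V$. There is a one-dimensional composition factor $B$ on which $x$ acts by $\bar q$. Then $c^2=\bar q$ on $\bar V\otimes B$, and
\[
(1+\bar q)(1-\bar q^2)(1-\bar q)\ne0 .
\]
The elements $x^2$ and $xy$ are not conjugate for $y\neq x$, since their images in $\SL(2,3)$ have orders three and six. This contradicts Lemma \ref{l:two}(4).

\smallskip
Let $X=\D$, so $p=3$ and $\bar q=-1$. The twist of $Z$ is $\bar q^2c^2=1$. We claim that for some $B$, the scalar $\lambda$ of Lemma \ref{l:one} for $(\bar V,B)$ is $-1$.

If $m=1$, then $Z$ is the permutation module in the central degree $x^2$, which acts trivially on $\bar V$. Take for $B$ its sign factor. If $m=3$, then $B=Z$ is simple, and $c^2$ permutes the lines $\bar V_y\otimes B_g$ without fixed points. So it has trace zero on a stable plane, and $1+\lambda=0$. This proves the claim.

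In both cases the root $(\ad\bar V)(B)$ has twist $\lambda\bar q=1$ and support isomorphic to $\D$. Its Nichols algebra is finite-dimensional. This contradicts Theorem \ref{t:AHV}(2) for the subgroup generated by its support.
\end{proof}

\begin{theorem}\label{t:main}
Let $G$ be a finite solvable group, and let $V\in\YD{G}{\Phi}$ over $\kk$ have indecomposable support. Then $\dim\B(V)<\infty$ if and only if $V$ is equivalent to $W$ or to one of the untwisted examples in Theorem \ref{t:B}.
\end{theorem}
\begin{proof}
The untwisted examples are known to be finite-dimensional, with the stated dimensions \cite{AHV,HLV}. The case of $W$ is Theorem \ref{t:36}.

Conversely, assume $\dim\B(V)<\infty$ and keep the notation of this section. By Theorem \ref{t:AHV}(1), it suffices to show that $V$ is ordinary or equivalent to $W$.

If $|X|$ is $5$ or $7$, then $\HH(X)=0$. If $X=\D$, then $V$ is ordinary by Lemmas \ref{l:lift} and \ref{l:D3}. If $X$ is $\Oc_2^4$ or $\Oc_4^4$, then $p=2$, and $V$ is ordinary by Theorem \ref{t:primary} and Lemmas \ref{l:lift} and \ref{l:S4}.

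Let $X=\T$. By Lemma \ref{l:lift}, $\mu_3=-1$ and $q^3=\pm1$, so $\nu^2=1$. Suppose that $V$ is not ordinary. By Lemma \ref{l:T}, it is equivalent to $V_0\odot M(\chi)$, with $\chi(x)=q$ and $\delta=\chi(\epsilon)=-\nu$. If $q$ has order three, then $\nu=-1$ and $\delta=1$, which Corollary \ref{c:omega} excludes. So $q=-1$ and $\chi(\epsilon)=-1$. This is $W$.
\end{proof}

\begin{corollary}\label{c:rack}
Let $G$ be any finite group, and let $V\in\YD{G}{\Phi}$ over $\kk$ satisfy $\dim\B(V)<\infty$. Let $Y\subseteq\supp V$ have more than one element and be a conjugacy class of the subgroup it generates. If that subgroup is solvable, then $Y$ is one of the eight racks in Theorem \ref{t:B}, and $\dim V_y=1$ for $y\in Y$.
\end{corollary}
\begin{proof}
The space $\bigoplus_{y\in Y}V_y$ is an object over $\langle Y\rangle$ with indecomposable support, and its Nichols algebra embeds in $\B(V)$.
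\end{proof}

\begin{corollary}\label{c:coquasi}
Let $H$ be a finite-dimensional coradically graded pointed coquasi-Hopf algebra over $\kk$, generated by group-like and skew-primitive elements. Assume that its group $G$ is solvable and that its infinitesimal braiding $V$ has indecomposable support. Then $H\cong\B(V)\#\kk G$, with $V$ as in Theorem \ref{t:B}. Either $H$ is a quotient of a cochain twist of a finite-dimensional pointed Hopf algebra, or $V$ is equivalent to $W$ and $\dim H=36|G|$. The second case occurs in dimension $864$.
\end{corollary}
\begin{proof}
By \cite{AP}, $H\cong R\#\kk G$. The hypotheses say that $R$ is generated by $V$ and has no other primitive elements, so $R=\B(V)$. Now apply Theorem \ref{t:main}. If $V$ is ordinary, then for suitable $n$ the bosonization of its pull-back to $G_n$ is a cochain twist of a pointed Hopf algebra, and it maps onto $H$. The algebra $\B(W)\#\kk\SL(2,3)$ has dimension $864$.
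\end{proof}

\end{document}
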